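# Spin Matrix Theory at High Temperature

Claude

*Autonomous unpublished manuscript*

### Exact asymptotics at finite coupling

**Abstract.** We determine the leading high-temperature behavior of the quantum partition function of $SU(2)$ Spin Matrix theory for every fixed $N\ge2$ and every coupling $0<g<\infty$. The known laws are $Z\propto T^{N^2+1}$ at $g=0$ and $Z\propto T^{2N}$ at $g=\infty$. For $N\ge4$ we prove that neither holds in between. Instead $Z\propto g^{-(N^2-1)/2}\,T^{(N^2+3)/2}$, with a convergent matrix integral as coefficient. For $N=3$ we find $Z\propto g^{-4}T^6\log T$ and for $N=2$ we find $Z\propto T^4$, both with explicit coefficients. The classical matrix model of Harmark and Orselli is shown to be asymptotically exact for $N\ge4$, while it gives the wrong coefficient for $N=2$. The derivation also covers $SU(q)$ and $SU(2|3)$ Spin Matrix theory. Its main step is a bound on the number of quantum states along the flat directions of the interaction.

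## 1 Introduction and summary

Little is known analytically about the non-supersymmetric states of $\mathcal N=4$ super-Yang-Mills theory (SYM) at finite $N$, although these describe hot D-branes and black holes in the AdS/CFT correspondence. Harmark and Orselli [1] proposed to approach them through Spin Matrix theory, the quantum mechanics to which $\mathcal N=4$ SYM reduces near a BPS bound. The simplest interacting example is $SU(2)$ Spin Matrix theory. It has two matrix oscillators, and its Hamiltonian is the length operator plus $g$ times the non-planar one-loop dilatation operator [2].

The picture of the high-temperature phase in [1] has three parts. At $g=0$ the theory behaves as $N^2+1$ oscillators, at $g=\infty$ as $2N$ oscillators, and in between it is argued to follow a classical matrix model.

The two endpoints are well understood. The number $N^2+1$ is the dimension of the ring of matrix invariants [3], and the free partition function has been computed exactly up to $N=7$ [4]. The number $2N$ comes from the counting of quarter-BPS states [5]. For the interacting theory, the matrix model has been recovered from giant gravitons [6], and there are statistical, numerical and algebraic results at fixed length [7–9]. To our knowledge, however, the growth of $Z$ at finite $g$ has not been determined, and the classical approximation has not been proved.

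In this paper we solve this problem. Write $\gamma=g/(8\pi^2N)$. For fixed $N$ and fixed $0<g<\infty$ we prove that, as $T\to\infty$,

$$
Z\simeq\begin{cases}
\displaystyle \frac{T^4}{2}\sum_{k=0}^\infty\frac1{(1+4\gamma k)^2} & N=2\\[4mm]
\displaystyle \frac{\log(4/3)}{144}\;T^2\Big(\frac T\gamma\Big)^4\log T & N=3\\[4mm]
\displaystyle C_{2,N}\;T^2\Big(\frac T\gamma\Big)^{(N^2-1)/2} & N\ge4
\end{cases}\tag{1.1}
$$

Here $\simeq$ means that the ratio tends to one, and $C_{2,N}$ is a finite positive constant independent of $g$. Hence for $N\ge4$ the heat capacity tends to $(N^2+3)/2$ however small or large $g$ is. The limit $T\to\infty$ then commutes with neither $g\to0$ nor $g\to\infty$.

The three cases reflect a competition in the traceless part of the matrices. Where the quartic interaction dominates, scaling suggests a contribution $T^{(N^2-1)/2}$. The commuting matrices, on which the interaction vanishes, suggest $T^{2(N-1)}$. These exponents cross at $N=3$. Scaling alone does not settle the matter, for two reasons. Far along the flat directions the transverse frequencies are of order $gT$, so these modes never become classical. In addition, every way of grouping the eigenvalues into non-commuting clusters has to be controlled.

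Similar competitions occur in Simon's analysis of the potential $x^2y^2$ [10] and in the convergence of Yang-Mills integrals [11]. Dominance of the quartic term at high temperature is familiar from D0-brane quantum mechanics [12]. We borrow several standard tools: coherent states [13], the clustering argument for almost commuting matrices [14], and the reduction to eigenvalues [15, 16]. The ingredients specific to this work are the counting bound (4.1) and a contour rotation that removes the oscillations of the singlet projection.

Section 2 states the general result. Section 3 relates eigenstates to classical phase space, and Section 4 proves the counting bound. Section 5 derives the three asymptotic laws and Section 6 discusses them. Two appendices complete the proofs.

## 2 Spin Matrix theories with compact spin group

### 2.1 Hamiltonian and phase space

Let the spin index take $q\ge2$ bosonic and $p\ge0$ fermionic values. The choices $(p,q)=(0,2),(1,2),(2,3)$ give the $SU(2)$, $SU(1|2)$ and $SU(2|3)$ theories of [1]. On $U(N)$ singlets, with $N\ge 2$, the Hamiltonian is [1, 2]

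$$
H=L+\gamma Q,\qquad Q=\frac12\sum_{s,s'}\sum_{i,j}\big([a^s,a^{s'}\}_{ij}\big)^\dagger\,[a^s,a^{s'}\}_{ij}\tag{2.1}
$$

where $L$ is the total number operator. The operator $Q$ is non-negative. It commutes with $L$ and with the group $U(q)$ that rotates the bosons. Its terms involving fermions are at most quadratic in the bosonic oscillators.

The traces of the matrices drop out of $Q$. With $\beta=1/T$ we therefore have

$$
Z=\frac{(1+e^{-\beta})^p}{(1-e^{-\beta})^q}\,\mathcal Z(\beta,\gamma\beta),\qquad \mathcal Z(\epsilon,\sigma)=\sum_k e^{-\epsilon L_k-\sigma Q_k}\tag{2.2}
$$

The sum runs over an orthonormal basis $\psi_k$ of joint eigenstates of $L$ and $Q$ among the singlets built from traceless oscillators. All matrices are traceless from now on. We abbreviate

$$
n=N^2-1,\qquad r=N-1,\qquad d=(q-1)n,\qquad \kappa=(2q-3)r-q\tag{2.3}
$$

A point of phase space is a tuple $\lambda=(\lambda_1,\dots,\lambda_q)$ of complex matrices. We write $\lambda_s=(X_{2s-1}+\mathrm iX_{2s})/\sqrt2$ with Hermitian $X_a$, and

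$$
F=\big([\lambda_s,\lambda_{s'}]\big)_{s<s'},\qquad D=\sum_s[\lambda_s,\lambda_s^\dagger]\tag{2.4}
$$

The symbol $|\cdot|$ denotes the Hilbert-Schmidt norm, including a sum over spin indices. Flat measures on complex spaces are normalized by $\int d\lambda\,e^{-|\lambda|^2}=1$. The Gauss constraint is imposed by the measure

$$
d\mu=\lim_{x\to0^+}d\lambda\int\frac{dA}{\mathcal V}\,e^{-x|A|^2+\mathrm i\,\mathrm{Tr}AD}=\frac{(2\pi)^n}{\mathcal V}\,\delta(D)\,d\lambda\tag{2.5}
$$

Here $A$ is Hermitian and $\mathcal V$ is the volume of $U(N)/U(1)$ in the metric $\mathrm{Tr}A^2$. Section 3.2 shows that the limit exists. For $q=2$, the Hamiltonian $|\lambda|^2+\gamma|F|^2$ with the measure $\mu$ is the traceless part of the classical matrix model of [1], by the identity (A.1).

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $p,q,N$ and on parameters that are held fixed.

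### 2.2 The general result

Fix $0<g<\infty$ and let $T\to\infty$. If $\kappa>0$, then

$$
Z\simeq2^{pN^2}C_{q,N}\,T^q\Big(\frac T\gamma\Big)^{d/2},\qquad 0<C_{q,N}=\int d\mu\,e^{-|F|^2}<\infty\tag{2.6}
$$

This covers all pairs $(q,N)$ except $(2,2)$, $(2,3)$ and $(3,2)$. The last two have $\kappa=0$, and then

$$
Z\simeq2^{pN^2}\,\frac{B_{q,N}}2\,T^q\Big(\frac T\gamma\Big)^{d/2}\log T,\qquad B_{2,3}=\frac{\log(4/3)}{72},\quad B_{3,2}=\frac1{128}\tag{2.7}
$$

For $(q,N)=(2,2)$ we treat $p=0$, with the result in the first line of (1.1).

## 3 Classical description from coherent states

Let $|\lambda\rangle=\mathcal D(\lambda)|0\rangle$ be the bosonic coherent states, with $\mathcal D$ the displacement operator. Let $\Lambda$ be the fermionic Fock space, of dimension $2^{pn}$ and gauge character $\chi$. Each eigenstate defines a probability measure $d\nu_k=\|\langle\lambda|\psi_k\rangle\|^2d\lambda$. Summing over $k$ produces the singlet projector:

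$$
d\nu\equiv\sum_kd\nu_k=d\lambda\int dU\,\chi(U)\exp\Big(-|\lambda|^2+\sum_s\mathrm{Tr}\,\lambda_s^\dagger U\lambda_sU^{-1}\Big)\tag{3.1}
$$

We first show that $\nu_k$ is concentrated where classical mechanics predicts, and then take a scaling limit of $\nu$.

### 3.1 Localization of the eigenstates

Let $O$ be a polynomial of degree at most four in the bosonic oscillators, with coefficients acting on $\Lambda$, and suppose $O\psi_k=o_k\psi_k$. Let $o(\lambda)$ be a scalar function such that all coefficients of $O(a+\lambda,a^\dagger+\bar\lambda)-o(\lambda)$ are bounded by $Cb(\lambda)$. Then

$$
(o_k-o(\lambda))^m\langle\lambda|\psi_k\rangle=\sum_{|\alpha|\le4m}c_\alpha(\lambda)\,\langle\alpha|\mathcal D(\lambda)^\dagger|\psi_k\rangle,\qquad\|c_\alpha\|\le C_mb^m
$$

where $|\alpha\rangle$ are occupation number states. For each $\alpha$ the states $\mathcal D(\lambda)|\alpha\rangle$ resolve the identity. Hence $\int d\nu_k\,(|o-o_k|/b)^{2m}\le C_m$, uniformly in $k$.

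We apply this in three cases:

| $O$ | $o_k$ | $o(\lambda)$ | $b(\lambda)$ |
|---|---|---|---|
| $L$ | $L_k$ | $\lvert\lambda\rvert^2$ | $1+\lvert\lambda\rvert$ |
| a gauge generator | $0$ | a component of $D$ | $1+\lvert\lambda\rvert$ |
| $Q$ | $Q_k$ | $\lvert F\rvert^2$ | $(1+\lvert\lambda\rvert)(\lvert F\rvert+1+\lvert\lambda\rvert)$ |

Let $\Xi$ be one plus the sum of the ratios $|o-o_k|/b$. For $x,y\ge0$ the inequality $|x^2-y^2|\le\Xi h(x+h)$ implies $|x-y|\le2\Xi h$, as one checks separately for $x\ge h$ and $x<h$. We use this with $h=1$ and $h=1+|\lambda|$, and set $\Xi_k=C\Xi^2$. The result is

$$
\big||\lambda|-\sqrt{L_k}\big|\le\Xi_k,\qquad|D|+\big||F|-\sqrt{Q_k}\big|\le\Xi_k\sqrt{1+L_k},\qquad\sup_k\int d\nu_k\,\Xi_k^m<\infty\tag{3.2}
$$

for every $m$.

Now let $0\le\sigma\le\epsilon\le1$ with $\epsilon>0$, and put $\tau=\sqrt\epsilon+\sqrt{\sigma/\epsilon}$. We claim that for every $m$

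$$
\Big|\int d\nu_k\,e^{-\epsilon|\lambda|^2-\sigma|F|^2}-e^{-\epsilon L_k-\sigma Q_k}\Big|\le\frac{C_m\,\tau}{(1+\epsilon L_k+\sigma Q_k)^m}\tag{3.3}
$$

To see this, apply the mean value theorem to $e^{-|v|^2}$ between $v=(\sqrt\epsilon|\lambda|,\sqrt\sigma|F|)$ and $v_k=(\sqrt{\epsilon L_k},\sqrt{\sigma Q_k})$. By (3.2) the first components differ by at most $\sqrt\epsilon\,\Xi_k$, and the second by at most $\sqrt{\sigma/\epsilon}\,\Xi_k(1+\sqrt{\epsilon L_k})$. This proves the claim for $|v_k|\le16$.

For larger $|v_k|$, the event $\Xi_k>|v_k|^{1/2}/8$ is suppressed by any power of $|v_k|$, by the moment bounds. Outside this event the segment from $v_k$ to $v$ stays at distance at least $|v_k|^{1/2}/2$ from the origin. This follows from the first component if $\epsilon L_k\ge|v_k|$, and from the second otherwise. The gradient is then exponentially small along the segment, which proves (3.3).

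### 3.2 The classical matrix model as a scaling limit

We diagonalize $U$ in (3.1) and cut the unit circle at the largest gap between its eigenvalues. This gives a fundamental domain on which

$$
\theta_1\le\dots\le\theta_N,\qquad\theta_{N1}\le2\pi-\frac{2\pi}N,\qquad dU=\prod_{i=1}^r\frac{d\theta_{i+1,i}}{2\pi}\prod_{i<j}|1-e^{\mathrm i\theta_{ij}}|^2\tag{3.4}
$$

where $\theta_{ij}=\theta_i-\theta_j$. On this domain $c|\theta_{ij}|\le|1-e^{\mathrm i\theta_{ij}}|\le|\theta_{ij}|$.

For $t>0$ and a gauge-invariant polynomial $P$ in $\lambda$ and $\bar\lambda$ we have

$$
\hbar^d\!\int d\nu\,P(\sqrt\hbar\lambda)\,e^{-t\hbar|\lambda|^2}=\int\frac{dU}{\hbar^n}\chi(U)\int d\lambda\,P(\lambda)\exp\Big[-\sum_{i,j}\Big(t+\frac{1-e^{\mathrm i\theta_{ij}}}\hbar\Big)|\lambda_{ij}|^2\Big]\tag{3.5}
$$

Set $\theta=\hbar\vartheta$. Every Wick contraction is bounded by $1/t$, so the $\vartheta$ integrand is at most

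$$
C\prod_{i<j}\frac{\vartheta_{ij}^2}{(1+\vartheta_{ij}^2)^q}\le C\prod_{i=1}^r\frac1{1+\vartheta_{i+1,i}^2}
$$

By dominated convergence, as $\hbar\to0$ the expression (3.5) tends to $2^{pn}\mathcal V^{-1}\int dA\int d\lambda\,P\,e^{-t|\lambda|^2+\mathrm i\mathrm{Tr}AD}$. The same majorant controls the limit $x\to0$ in (2.5).

In both cases we have positive gauge-invariant measures whose moments converge. Replacing $t$ by $t/2$ shows that their tails are uniformly Gaussian, so they converge weakly. Thus $\mu$ exists, and $P$ may be replaced by any bounded continuous function.

By (3.2), a state with $L_k\le\ell$, where $\ell\ge1$, has at least half of its mass in $|\lambda|^2\le C\ell$. Taking $P=1$ in (3.5) therefore gives

$$
\#\{k:L_k\le\ell\}\le C\ell^d\tag{3.6}
$$

We can now sum (3.3) over $k$. For $t>0$ and $t'\ge0$ we obtain

$$
\lim_{\hbar\to0}\hbar^d\,\mathcal Z(t\hbar,t'\hbar^2)=2^{pn}\int d\mu\,e^{-t|\lambda|^2-t'|F|^2}\tag{3.7}
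$$

So the classical matrix model is exact when $T\to\infty$ with $gT$ fixed. As a check of the normalization,

$$
\int d\mu\,e^{-|\lambda|^2}=\frac1{N!}\int_{\mathbb R^r}\prod_{i=1}^r\frac{d\vartheta_{i+1,i}}{2\pi}\prod_{i<j}\frac{\vartheta_{ij}^2}{(1+\vartheta_{ij}^2)^q}>0\tag{3.8}
$$

equals $1/8$, $1/32$ and $1/1296$ for $(q,N)=(2,2),(3,2),(2,3)$. These are the free coefficients tabulated in [1].

At fixed $g$ we need $t\to0$ together with $\hbar\to0$. This brings in the flat directions.

## 4 Counting states along the flat directions

Let $\mathcal K(\ell,E)$ be the set of states with $\ell/2<1+L_k\le\ell$ and $Q_k\le E$, and let $\mathcal N(\ell,E)$ be its size. In this section we prove

$$
\mathcal N(\ell,E)\le C\,E^{d/2}\Big(\frac{\sqrt E}\ell\Big)^\kappa\qquad\text{for }1\le\sqrt E\le\ell\le E\tag{4.1}
$$

We write $R=\sqrt\ell$, $\delta=E^{1/4}$ and $K=R/\delta$, so that $1\le\delta\le R\le\delta^2$. The idea is to diagonalize one Hermitian matrix, chosen so that its eigenvalues resolve all the clusters.

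### 4.1 Choice of a Hermitian matrix

Fix a large number $M$. By (3.2), each state in $\mathcal K$ has all but $O(1/M)$ of its mass in the $U(q)$-invariant set

$$
\mathcal S=\big\{R/2-M\le|\lambda|\le R+M,\ \ |F|+|D|\le M\delta^2\big\}
$$

Constants may now depend on $M$, except in terms written as $O(1/M)$.

Call $\lambda\in\mathcal S$ *aligned* if there are real functions $f_a$, with Lipschitz constants at most $C$, such that $|X_a-f_a(X_1)|\le C\delta$ for all $a$. Appendix A shows that at least half of every $U(q)$ orbit in $\mathcal S$ is aligned. The measure $\nu_{\mathcal K}=\sum_{k\in\mathcal K}\nu_k$ is $U(q)$-invariant, so restricting it to aligned points costs at most a factor of two.

Let $\lambda$ be aligned and write $\lambda'=(\lambda_2,\dots,\lambda_q)$. Let $Y$ be Hermitian with $|Y-X_1|\le M$. By (A.2) we still have $|X_a-f_a(Y)|\le C\delta$. By (A.1) and $R\le\delta^2$ we also have $|[Y,\lambda']|\le C\delta^2$.

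Go to an eigenbasis of $Y$, with eigenvalues $y_1\le\dots\le y_N$, and set $h_{ij}=\delta+|y_i-y_j|$. The two estimates give

$$
|\lambda'_{ij}|\le\frac{C\delta^2}{h_{ij}}\ \ (i\ne j),\qquad|\lambda'_{ii}-\lambda'_{jj}|\le Ch_{ij},\qquad cR\le h_{1N}\le CR\tag{4.2}
$$

For the last condition we used that the $X_a$ are traceless, so that $|\lambda|\le C(|Y|+\delta)$.

We now represent the first oscillator in position space, $a^1=(Y+\partial_Y)/\sqrt2$. Under $\nu_k$ the pair $(X_1,\lambda')$ is distributed as $(Y+\xi,\lambda')$. Here $(Y,\lambda')$ has density $\|\langle Y,\lambda'|\psi_k\rangle\|^2$, and $\xi$ is an independent Gaussian of variance $1/2$ per component. The event $|\xi|>M$ has probability $O(1/M)$.

Let $W$ be the integral of $|Y,\lambda'\rangle\langle Y,\lambda'|$ over the gauge-invariant region (4.2). We have shown that

$$
\mathcal N\le2\sum_{k\in\mathcal K}\langle\psi_k|W|\psi_k\rangle+O(1/M)\,\mathcal N\tag{4.3}
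$$

For large fixed $M$ the last term can be absorbed into the left side.

### 4.2 Reduction to eigenvalues

Let $L^{(1)}\le L$ count the quanta of $a^1$. The projector onto the span of $\mathcal K$ is bounded by $e^{1-L^{(1)}/\ell}$. The sum in (4.3) is therefore at most $e\,\mathrm{Tr}(We^{-L^{(1)}/\ell})$, with the trace taken over singlets.

A singlet wave function is determined by its values on ordered diagonal matrices $y$, and these values are invariant under the diagonal torus. Multiplying by the Vandermonde determinant $\Delta(y)$ makes the measure on $y$ flat. In this description $W$ is multiplication by a positive operator $W(y)$, while $e^{-L^{(1)}/\ell}$ has the kernel

$$
\mathcal R(y,y')=C\,\Delta(y)\Delta(y')\int dU\,G(y,Uy'U^{-1})\,\pi(U)
$$

Here $\pi$ is the unitary gauge action on the remaining oscillators. The Mehler kernel $G$ obeys $0\le G(Y,Y')\le C\ell^{n/2}e^{-\ell|Y-Y'|^2/4}$.

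The Harish-Chandra–Itzykson–Zuber formula [16] states that

$$
\int dU\,e^{x\mathrm{Tr}(yUyU^{-1})}=C\,x^{-N(N-1)/2}\,\Delta(y)^{-2}\det\big(e^{xy_iy_j}\big)
$$

Taking $x=\ell/2$ gives $\|\mathcal R(y,y)\|\le C\ell^{r/2}\det(e^{-\ell(y_i-y_j)^2/4})\le CR^r$.

Our trace is the squared Hilbert-Schmidt norm of $W^{1/2}e^{-L^{(1)}/2\ell}$, so it can be computed from the diagonal of the kernel. Hence

$$
\sum_{k\in\mathcal K}\langle\psi_k|W|\psi_k\rangle\le CR^r\int dy\ \mathrm{tr}_0W(y)\tag{4.4}
$$

where $\mathrm{tr}_0$ is the trace over torus-invariant states.

Put $\omega_{ij}=h_{ij}^2/\delta^4$. The indicator of the first condition in (4.2) is at most $C\exp(-\sum_{i\ne j}\omega_{ij}|\lambda'_{ij}|^2)$. The second condition confines the diagonal of $\lambda'$ to a volume $C\prod_ih_{i,i+1}^{2(q-1)}$. Inserting the torus projector and doing the Gaussian integrals gives

$$
\begin{aligned}
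\mathrm{tr}_0W(y)&\le C\prod_{i=1}^rh_{i,i+1}^{2(q-1)}\int\prod_{i=1}^r\frac{d\theta_{i+1,i}}{2\pi}\prod_{i<j}\big|1+\omega_{ij}-e^{\mathrm i\theta_{ij}}\big|^{-2(q-1)}\\
&\le C\prod_{i=1}^rh_{i,i+1}^{2(q-1)}\,\omega_{i,i+1}\prod_{i<j}\omega_{ij}^{-2(q-1)}
\end{aligned}\tag{4.5}
$$

In the second line we used $\int\frac{d\theta}{2\pi}|1+\omega-e^{\mathrm i\theta}|^{-2}\le1/(2\omega)$ once for each neighboring pair. For all other factors we used $|1+\omega-e^{\mathrm i\theta}|\ge\omega$.

Introduce the scaled gaps $\rho_i=h_{i,i+1}/\delta\ge1$. The powers of $\delta$ combine to $\delta^{2d}=E^{d/2}$, so the right side of (4.4) is at most

$$
C\,E^{d/2}K^r\int\prod_{i=1}^rd\rho_i\,\rho_i^{2q}\prod_{i<j}\Big(\frac{h_{ij}}\delta\Big)^{-4(q-1)}\tag{4.6}
$$

By (4.2) the largest $\rho_i$ lies between $cK$ and $CK$. At least $r$ pairs $(i,j)$ straddle this gap, so its integral contributes at most $CK^{1+2q-4(q-1)r}$.

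Each of the other $r-1$ gaps, taken together with its own neighboring pair, has integrand $\rho^{4-2q}\le1$ and contributes at most $CK$. The remaining factors are at most one. The total power of $K$ is

$$
r+\big[1+2q-4(q-1)r\big]+(r-1)=-2\kappa
$$

Since $K^2=\ell/\sqrt E$, this proves (4.1).

### 4.3 Two consequences

#### Thermal sums

Suppose $\kappa\ge0$ and let $\varphi(x)=\min(x^d,x^{-\kappa})$. Together, (3.6) and (4.1) give $\mathcal N(\ell,E)\le CE^{d/2}\varphi(\ell/\sqrt E)$ for all $E\ge\ell\ge1$.

Apply this with $E=2^j\max(\ell,1/\sigma)$ and sum over $j\ge0$. For sufficiently large $m$ we get

$$
\sum_{\ell/2<1+L_k\le\ell}\frac1{(1+\epsilon L_k+\sigma Q_k)^m}\le C\,\sigma^{-d/2}\,\frac{\varphi(\ell\sqrt\sigma)}{1+\epsilon\ell}\tag{4.7}
$$

This holds for $0<\epsilon,\sigma\le1$ with $\sigma/\epsilon$ bounded. Below, $\ell$ runs over $1,2,4,\dots$.

#### Colliding eigenvalues

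Let $\mathrm{disc}$ denote the discriminant of the characteristic polynomial of a matrix, and define

$$
\mathrm{disc}_*(\lambda)=\max_{u\in U(q)}\big|\mathrm{disc}\,(u\lambda)_1\big|
$$

We repeat Sections 4.1 and 4.2 for the $U(q)$-invariant set $\mathrm{disc}_*(\lambda/R)\le\eta$.

At an aligned point, $\lambda_1$ is within $C\delta$ of the normal matrix $(Y+\mathrm if_2(Y))/\sqrt2$. Since $\mathrm{disc}$ is a polynomial, it follows that $|\mathrm{disc}(Y/R)|\le C(\eta+1/K)$. We may therefore add to (4.2) the condition that some $\rho_i$ is at most $CK\eta'$, where $\eta'=(\eta+1/K)^{1/(N^2-N)}$.

For small $\eta'$ this gap is not the largest one, so (4.6) gains a factor $\eta'$. When $\kappa=0$, the $\nu_{\mathcal K}$ mass of the set is thus at most $E^{d/2}(C\eta'+O(1/M))$. As $M$ is arbitrary,

$$
E^{-d/2}\,\nu_{\mathcal K}\big\{\mathrm{disc}_*(\lambda/R)\le\eta\big\}\to0\qquad\text{as }\eta\to0,\ K\to\infty\qquad(\kappa=0)\tag{4.8}
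$$

## 5 High temperature at any coupling

We now fix $\gamma$, set $\sigma=\gamma\beta$, and take $\beta\to0$. The prefactor in (2.2) is asymptotic to $2^pT^q$, so it remains to find $\mathcal Z(\beta,\sigma)$.

### 5.1 The generic case

Let $\kappa\ge1$ and fix $t>0$. At high temperature $\beta\le t\sqrt\sigma$, and (4.7) gives

$$
0\le\sigma^{d/2}\big[\mathcal Z(\beta,\sigma)-\mathcal Z(t\sqrt\sigma,\sigma)\big]\le C\sum_\ell\min(1,t\ell\sqrt\sigma)\,\varphi(\ell\sqrt\sigma)\le C\sqrt t\tag{5.1}
$$

with $C$ independent of $t$. The bound (4.7) also shows that $\sigma^{d/2}\mathcal Z(\beta,\sigma)\le C$.

By (3.7), $\sigma^{d/2}\mathcal Z(t\sqrt\sigma,\sigma)$ tends to $2^{pn}\int d\mu\,e^{-t|\lambda|^2-|F|^2}$. This integral is therefore bounded uniformly in $t$. By monotone convergence $C_{q,N}$ is finite, and by (3.8) it is positive. Letting $t\to0$ in (5.1) we conclude that

$$
\mathcal Z(\beta,\sigma)\simeq2^{pn}\,C_{q,N}\,\sigma^{-d/2}\tag{5.2}
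$$

This proves (2.6).

The measure $\mu$ is homogeneous of degree $2d$. Hence the classical partition function $\int d\mu\,e^{-\beta|\lambda|^2-\sigma|F|^2}$ is also asymptotic to $C_{q,N}\sigma^{-d/2}$. For $SU(2)$ Spin Matrix theory with $N\ge4$, the classical matrix model thus gives the exact leading term at every $g$.

### 5.2 The marginal cases

For $\kappa=0$, every factor of two in length between $\sqrt T$ and $T$ contributes equally. To isolate one such factor we consider $\mathcal Z(\epsilon,\sigma)-\mathcal Z(2\epsilon,\sigma)$.

By (4.7), shell $\ell$ contributes at most $C\sigma^{-d/2}\min(\epsilon\ell,1/\epsilon\ell)$ to this difference. The difference is therefore $O(\sigma^{-d/2})$ for all $\beta\le\epsilon\le\sqrt\sigma$.

Fix a small $\iota>0$ and restrict to the range $\sigma^{1-\iota}\le\epsilon\le\sigma^{1/2+\iota}$. There $\tau$ is bounded by a positive power of $\sigma$. By (4.7), the errors in (3.3) add up to $O(\tau\sigma^{-d/2}|\log\sigma|)=o(\sigma^{-d/2})$. We may therefore replace the difference by

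$$
\int d\nu\,\big(e^{-\epsilon|\lambda|^2}-e^{-2\epsilon|\lambda|^2}\big)e^{-\sigma|F|^2}\tag{5.3}
$$

Let $\zeta$ be a continuous function of $\mathrm{disc}_*$ with values in $[0,1]$, equal to zero below $\eta$ and to one above $2\eta$. In Appendix B we prove that, for $t=1,2$ and uniformly in our range of $\epsilon$,

$$
\sigma^{d/2}\int d\nu\,\zeta(\sqrt\epsilon\lambda)\,e^{-t\epsilon|\lambda|^2-\sigma|F|^2}\ \to\ 2^{pn}\int dz\,\zeta(z)\,e^{-t|z|^2}\Phi(z)\tag{5.4}
$$

Here $z$ is a diagonal tuple with entries $z_i\in\mathbb C^q$. With $z_{ij}=z_i-z_j$, the weight is

$$
\Phi(z)=\frac1{N!}\int_{\mathbb R^r}\prod_{i=1}^r\frac{d\vartheta_{i+1,i}}{2\pi}\prod_{i<j}\frac1{(|z_{ij}|^4+\vartheta_{ij}^2)^{q-1}}\tag{5.5}
$$

To remove the cutoff, take a large number $M'$. By (3.3) and (4.7), the states with $\epsilon\ell\notin[1/M',M']$ or $\sigma Q_k>M'$ contribute at most $(C/M'+o(1))\sigma^{-d/2}$ to (5.3). The other states lie in $O(\log M')$ sets $\mathcal K(\ell,M'/\sigma)$, each with $K\to\infty$. By (4.8), their mass on the support of $1-\zeta(\sqrt\epsilon\lambda)$ is negligible as $\eta\to0$.

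In both marginal cases $\Phi$ is homogeneous of degree $-2qr$, and $2qr$ is the real dimension of the space of $z$. Sending $\sigma\to0$, then $\eta\to0$, then $M'\to\infty$, we find

$$
\sigma^{d/2}\big[\mathcal Z(\epsilon,\sigma)-\mathcal Z(2\epsilon,\sigma)\big]\to2^{pn}B_{q,N}\log2,\qquad B_{q,N}=\int dz\,|z|^2e^{-|z|^2}\Phi(z)\tag{5.6}
$$

We now double $\epsilon$ repeatedly from $\beta$ up to $\sqrt\sigma$. This takes $\frac12\log_2T+O(1)$ steps. All but a fraction $O(\iota)$ of them obey (5.6), and each of the others contributes $O(\sigma^{-d/2})$. The remainder at $\epsilon\sim\sqrt\sigma$ is $O(\sigma^{-d/2})$ by (3.6). Letting $\iota\to0$ gives (2.7), apart from the values of $B_{q,N}$.

#### The coefficients

For $(q,N)=(3,2)$ we have $|z_{12}|^2=2|z|^2$, so $\Phi=1/(64|z|^6)$. In $\mathbb C^3$ one has $\int dz\,e^{-|z|^2}|z|^{-4}=1/2$. Hence $B_{3,2}=1/128$.

For $(q,N)=(2,3)$ we Fourier transform the three Lorentzians in (5.5) and use $\sum_{i<j}|z_{ij}|^2=3|z|^2$. This gives

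$$
\Phi=\frac16\int_{-\infty}^\infty dx\prod_{i<j}\frac{e^{-|x||z_{ij}|^2}}{2|z_{ij}|^2}=\frac1{72\,|z|^2\,|z_{12}|^2|z_{13}|^2|z_{23}|^2}
$$

For each spin value, the form $a|z_{12}|^2+b|z_{13}|^2+c|z_{23}|^2$ has determinant $3(ab+bc+ca)$. Introducing Schwinger parameters we get

$$
B_{2,3}=\frac{J(1/3)}{72\cdot9},\qquad J(x)=\int_{a,b,c>x}\frac{da\,db\,dc}{(ab+bc+ca)^2}
$$

The integral converges because $ab+bc+ca\ge3(abc)^{2/3}$. Scaling gives $J(x)=J(1)/x$, so

$$
J(1)=-J'(1)=3\int_1^\infty\!\!\int_1^\infty\frac{db\,dc}{(b+c+bc)^2}=3\int_1^\infty\frac{dc}{(1+c)(1+2c)}=3\log\frac43
$$

Thus $B_{2,3}=\frac1{72}\log\frac43$, which completes the proof of (2.7).

### 5.3 $SU(2)$ Spin Matrix theory for $N=2$

Here the spectrum follows from elementary group theory. The oscillators are two three-vectors, and $|F|^2=2|\vec\lambda_1\times\vec\lambda_2|^2$. In terms of the $U(2)$ generators $E_{ss'}=\vec a_s^{\,\dagger}\cdot\vec a^{\,s'}$, the interaction is twice the Capelli operator:

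$$
Q=2\big[E_{11}(E_{22}+1)-E_{12}E_{21}\big]
$$

It equals $2m_2(m_1+1)$ in the representation with highest weight $(m_1,m_2)$.

The singlets are the polynomials in the three scalar products $\vec a_s^{\,\dagger}\cdot\vec a_{s'}^{\,\dagger}$. They contain each representation $(m_1,m_2)=(2j+2k,2k)$, with integers $j,k\ge0$, exactly once. Hence

$$
\mathcal Z(\beta,\gamma\beta)=\sum_{j,k\ge0}(2j+1)\,e^{-2\beta j(1+4\gamma k)}\,e^{-4\beta k[1+\gamma(2k+1)]}\tag{5.7}
$$

The sum over $j$ is $(1+x)/(1-x)^2$ with $x=e^{-2\beta(1+4\gamma k)}$. Multiplied by $\beta^2$, it tends to $\frac12(1+4\gamma k)^{-2}$ and is bounded by $(1+4\gamma k)^{-2}+4\beta^2$. The last term contributes only $O(\beta)$ after the sum over $k$. This proves the first line of (1.1).

By (3.7), the classical partition function is the continuum version of (5.7):

$$
\int_0^\infty\! dk\int_0^\infty\! dj\ 2j\,e^{-\beta[2j+4k+8\gamma k(j+k)]}\simeq\frac{T^2}{8\gamma}
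$$

The ratio of the quantum to the classical result therefore tends to $4\gamma\sum_k(1+4\gamma k)^{-2}$, which exceeds one for every $g>0$. For $N=2$ the flat directions dominate, and their transverse excitations stay quantized at all temperatures.

## 6 Discussion and outlook

#### General remarks

In all the cases treated, $Z$ grows as $T^\alpha$, up to a logarithm, with

$$
\alpha=\max\Big(qN,\ q+\tfrac12(q-1)(N^2-1)\Big)\tag{6.1}
$$

For example, $\alpha=N^2+2$ in $SU(2|3)$ Spin Matrix theory. By Karamata's Tauberian theorem and the monotone density theorem [17], the number of states below a large energy $E$ is asymptotic to $Z|_{T=E}/\Gamma(\alpha+1)$, and the heat capacity tends to $\alpha$. For gauge group $SU(N)$ one divides $Z$ by $2^pT^q$.

For $\kappa>0$, (4.7) and (5.2) show that the traceless part of a typical state has length of order $\sqrt{T/\gamma}$. At $g=0$ and $g=\infty$ this length is of order $T$. The hot phase at finite coupling thus consists of a single cluster of non-commuting matrices.

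We can also bound the range in which $2N$ oscillators describe the strongly coupled $SU(2)$ theory. For $T\ge\gamma\ge1$, monotonicity and (3.7) give $\mathcal Z(\beta,\sigma)\ge\mathcal Z(\sqrt\sigma,\sigma)\ge c\,\sigma^{-d/2}$, with $c$ independent of $\gamma$. For $N\ge4$ the law $Z\propto T^{2N}$ must therefore fail once

$$
T\gg\gamma^{(N+1)/(N-3)}\tag{6.2}
$$

#### Open problems

We expect (6.2) to mark the actual crossover. Proving this would require a counting bound for $E\ll\ell$, outside the range of (4.1).

Our constants are not uniform in $N$, so the results do not determine the free energy when $N\to\infty$ is taken first. A first step would be to find the large-$N$ behavior of $C_{q,N}$.

Finally, it would be interesting to extend the counting bound to the non-compact Spin Matrix theories, which have infinitely many matrix oscillators and include the sector dual to supersymmetric black holes.

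## A Almost commuting matrices

Expanding $|F|^2$ and $|D|^2$ in the $X_a$, the cross terms cancel by the Jacobi identity. This leaves

$$
\sum_{a<b}\big|[X_a,X_b]\big|^2=4|F|^2+|D|^2\tag{A.1}
$$

So all commutators are $O(\delta^2)$ on $\mathcal S$.

For Hermitian $X,Y$ and a Lipschitz function $f$ we also have

$$
|f(X)-f(Y)|\le\mathrm{Lip}(f)\,|X-Y|\tag{A.2}
$$

This follows by taking matrix elements between an eigenbasis of $X$ and an eigenbasis of $Y$.

We first show, along the lines of [14], that on $\mathcal S$ there are commuting Hermitian matrices $\tilde X_a$ with $|X_a-\tilde X_a|\le C\delta$. Suppose inductively that all the matrices are block diagonal, that the first $j-1$ are scalar in each block, and that all commutators are $O(\delta^2)$. For $j=1$ this holds with a single block.

In each block, diagonalize $X_j$ and divide its eigenvalues into groups at every gap of size at least $\delta$. Entries of the other matrices between different groups are $O(\delta)$ by the commutator bound, and we delete them. We also replace $X_j$ by its mean on each group, which changes it by $O(\delta)$.

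The first $j$ matrices are now scalar in each new block. Commutators of the others differ from the block-diagonal parts of the old commutators only by products of two deleted entries, so they remain $O(\delta^2)$. After $2q$ steps all the matrices commute.

Let $\vec x_1,\dots,\vec x_N\in\mathbb R^{2q}$ be the joint eigenvalues of the $\tilde X_a$. The group $U(q)$ acts transitively on the unit sphere of $\mathbb R^{2q}$. By a union bound, for small $c$ at least half of all $u\in U(q)$ make the first component of $u(\vec x_i-\vec x_j)$ at least $c|\vec x_i-\vec x_j|$ in modulus, for every pair $i,j$.

After such a rotation $\tilde X_a=f_a(\tilde X_1)$, with $f_a$ piecewise linear and of Lipschitz constant at most $1/c$. By (A.2), the point $u\lambda$ is aligned.

## B The integral along the flat directions

We prove (5.4) along any sequence with $\omega\equiv\sigma/\epsilon\to0$ and $\epsilon/\omega\to0$. This implies the stated uniformity.

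#### Removing the oscillations

For diagonal $U$ in the domain (3.4), the $\lambda$ integral is the value at $x=0$ of

$$
\int d\lambda\,\zeta(\sqrt\epsilon\lambda)\exp\Big[-\sum_{i,j}e^{x(i-j)}\big(m_{ij}|\lambda_{ij}|^2+\sigma|F_{ij}|^2\big)\Big],\qquad m_{ij}=1+t\epsilon-e^{\mathrm i\theta_{ij}}\tag{B.1}
$$

For real $x$ this does not depend on $x$. Indeed, $\lambda_{ij}\to e^{x(i-j)/2}\lambda_{ij}$ is a similarity transformation with unit Jacobian, and it leaves $\zeta$ unchanged.

The integral is analytic in $x$ as long as all $e^{x(i-j)}$ and $e^{x(i-j)}m_{ij}$ have positive real part. For $i>j$, (3.4) gives $-\pi/2<\arg m_{ij}\le\pi/2-\pi/N$, and $m_{ji}=\bar m_{ij}$. We can therefore continue along the imaginary axis to $x=\mathrm i\pi/N^2$.

At that point all these numbers have argument at most $\pi/2-\pi/N^2$ in modulus. The integrand of (B.1) is then bounded by

$$
\zeta(\sqrt\epsilon\lambda)\,\exp\Big[-c\sum_{i,j}(\epsilon+|\theta_{ij}|)|\lambda_{ij}|^2-c\,\sigma|F|^2\Big]\tag{B.2}
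$$

#### The limit at fixed scaled angles

Put $\theta=\omega\vartheta$ and $\lambda=\epsilon^{-1/2}z+\omega^{-1/2}w$, with $z$ diagonal and $w$ off-diagonal. Then $\sqrt\epsilon\lambda\to z$ and $\sigma|F_{ii}|^2\to0$. For $i\ne j$ we have

$$
\frac{m_{ij}}\omega\to-\mathrm i\vartheta_{ij},\qquad\sigma|F_{ij}|^2\to|z_{ij}|^2|w_{ij}|^2-|\bar z_{ij}\cdot w_{ij}|^2
$$

For distinct $\vartheta_i$, the bound (B.2) justifies taking this limit inside the $(z,w)$ integral.

The phases $e^{x(i-j)}$ cancel between $(i,j)$ and $(j,i)$, and the Gaussian integral over $w$ equals

$$
\prod_{i<j}\vartheta_{ij}^{-2}\big(|z_{ij}|^4+\vartheta_{ij}^2\big)^{1-q}
$$

The first factor cancels the Vandermonde factor in $dU$, and $\chi(U)\to2^{pn}$. The rescalings give the overall factor $\epsilon^{-qr}\omega^{qr-d}$. This equals $\sigma^{-d/2}$, because $d=2qr$ in both marginal cases. Permutation symmetry extends the ordered $\vartheta$ integral to $\mathbb R^r$ with a factor $1/N!$.

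This yields (5.4), provided the limit can also be taken inside the $\vartheta$ integral.

#### A majorant for the angular integral

As a function of $u$, $\mathrm{disc}\,(u\lambda)_1$ lies in a fixed finite-dimensional space of polynomials. On the support of $\zeta(\sqrt\epsilon\lambda)$, one of finitely many fixed $u$ therefore satisfies $|\mathrm{disc}(\sqrt\epsilon\,u\lambda)_1|\ge c\eta$. Since (B.2) is $U(q)$-invariant, it is enough to treat $u=1$.

Let $\Theta$ be the operator that multiplies the $ij$ entry of a traceless matrix by $\epsilon+|\theta_{ij}|$. In (B.2) we keep only the commutators involving $\lambda_1$ and integrate over $\lambda'$. This gives at most $C\det(\Theta+\sigma\,\mathrm{ad}_{\lambda_1}^\dagger\mathrm{ad}_{\lambda_1})^{1-q}$.

The determinant has two lower bounds. Dropping the second term gives $\det\Theta\ge\epsilon^r\omega^{n-r}\Delta(\vartheta)^2$. Replacing $\Theta$ by $\epsilon$ gives $\epsilon^r\omega^{n-r}(c\eta)^2$. For the latter we use Weyl's inequality: the product of the $n-r$ largest singular values of $\mathrm{ad}_{\sqrt\epsilon\lambda_1}$ is at least the modulus of the product of its nonzero eigenvalues, which is $|\mathrm{disc}(\sqrt\epsilon\lambda_1)|$.

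The remaining $\lambda_1$ integral is at most $C/\det\Theta$, which cancels the Vandermonde factor in $dU$. After division by $\epsilon^{-qr}\omega^{qr-d}$, the $\vartheta$ integrand is thus bounded by

$$
C_\eta\,\big(1+\Delta(\vartheta)^2\big)^{1-q}
$$

This is clearly integrable for $N=2$. For $N=3$ and $q=2$, polar coordinates reduce its integral to a constant times $\oint|\Delta|^{-2/3}$ over the unit circle. That is finite because the zeros of $\Delta$ on the circle are simple. This completes the proof of (5.4).
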